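\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\E}{\mathcal{E}}
\renewcommand{\phi}{\varphi}
\newcommand{\gal}{\textnormal{Gal}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfT}{{\mathbf T}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Irreducible specializations by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12E30, 12E25}

\begin{abstract}
We give a short proof of Bary-Soroker's criterion for irreducible specializations over a field that has a PAC extension. Two polynomial identities, one from Lagrange interpolation and one from the Euclidean algorithm, replace the lifting property and the theory of places on which it rests.
\end{abstract}
\maketitle

\section{Introduction and results}
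Let $K$ be a field, let $\bfT=(T_1,\ldots,T_r)$, $r\geq 1$, be a tuple of variables, and let
\[
f_1(\bfT,X),\ldots,f_s(\bfT,X)\in K[\bfT,X]
\]
be irreducible polynomials, separable and of positive degree in $X$. An irreducible specialization is a point $\bfa\in K^r$ at which every $f_i(\bfa,X)$ is irreducible over $K$. The field $K$ is Hilbertian if every such family has one. Over a field that is not Hilbertian one would like to know which families do. In \cite{BS} Bary-Soroker gives a sufficient condition in terms of embedding problems, and derives from it analogs of Schinzel's Hypothesis H and a criterion for Hilbertianity. The purpose of this note is to give a simpler proof of his theorem.

Following Jarden and Razon \cite{JardenRazon}, we call $M/K$ a \textbf{PAC extension} if, whenever $V$ is an absolutely irreducible $M$-variety of dimension $r\geq 1$ and $\nu\colon V\to\mathbb{A}^r$ is a dominating separable map over $M$, the set $\nu(V(M))$ meets $K^r$. The extension $M/K$ need be neither algebraic nor separable.

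Put $f=f_1\cdots f_s$. We take $\bfT$ algebraically independent over $M$ and work in an algebraic closure of $M(\bfT)$. Write $M_s$ for the separable closure of $M$ and $\gal(M)=\gal(M_s/M)$. Let $F$ be the splitting field of $f$ over $M(\bfT)$, let $H=\gal(F/M(\bfT))$, and let $N=F\cap M_s$ be the field of constants of $F$. The two restriction maps
\[
\xymatrix{
	&\gal(M)\ar@{->>}[d]^{\rho}\ar@{.>}[dl]_{\eta}\\
H\ar@{->>}[r]^-{\alpha}
	&\gal(N/M)
}
\]
form the \textbf{associated embedding problem} $\E(f,M)$. A \textbf{solution} is a continuous homomorphism $\eta\colon\gal(M)\to H$, not necessarily surjective, with $\alpha\eta=\rho$.

\begin{theorem}[{Bary-Soroker \cite[Theorem~1.2]{BS}}]
\label{thm:main}
Let $f_1,\ldots,f_s\in K[\bfT,X]$ be irreducible polynomials that are separable in $X$, with respective roots $x_1,\ldots,x_s$ and with product $f$. Suppose that $M/K$ is a PAC extension and that $\E(f,M)$ has a solution $\eta$ whose image $H_0$ satisfies
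\begin{equation}\label{eq:hyp}
(H_0\cap C)x_i=Cx_i,\qquad i=1,\ldots,s,
\end{equation}
for a group $C$ between $\ker\alpha$ and $H$. Then the points $\bfa\in K^r$ at which all $f_i(\bfa,X)$ are irreducible over $K$ form a Zariski dense set.
\end{theorem}

In \cite{BS} the theorem is deduced from the lifting property of PAC extensions \cite[Proposition~4.6]{BSPAC}, which extends $\eta$ to a solution over $K$ that is induced by a place. That property is proved by reducing to the case where $M/K$ is separable algebraic \cite[Theorem~4.2]{BSPAC}, and then characterizing PAC extensions by geometric solutions of double embedding problems. The characterization combines the field crossing argument with the decomposition groups of unramified places \cite[Section~3]{BSPAC}.

More direct proofs are known in special cases. Bary-Soroker treats one polynomial with a regular splitting field in \cite[Proposition~1.2]{BSDirichlet}, see also \cite[Section~6.2]{BSThesis}, and the case $K=M$ in \cite[Theorem~2.4]{BSValues}. The twisting lemma of D\`ebes and Legrand \cite{DebesLegrand} also gives the case $K=M$. These proofs determine the action of $\gal(M)$ on the specialized roots, by means of decomposition groups or of sections of the fundamental group. They yield irreducibility over $M$, whereas in Theorem~\ref{thm:main} the $f_i$ themselves may be reducible over $M$.

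We do not follow a Galois action through the specialization. We only substitute into two polynomial identities. Write $f_i=g_ih_i$ in $M[\bfT,X]$, where $g_i$ is the irreducible factor that vanishes at $x_i$. The first identity is a B\'ezout relation between $f_i$ and a $K$-linear projection of $h_i$. It shows that, away from a hypersurface, $f_i(\bfa,X)$ is irreducible over $K$ as soon as $g_i(\bfa,X)$ is irreducible over $M$. The second identity is
\[
m_i(u_i(X))=g_i(\bfT,X)\,v_i(X),
\]
where $m_i\in M[X]$ is irreducible of degree $\deg_Xg_i$ and $u_i$ is an interpolation polynomial with coefficients in a regular extension of $M$. It forces each root of $g_i(\bfa,X)$ to have full degree over $M$. Thus places, ramification, decomposition groups, and double embedding problems are not needed. Nor do we use $\gal(K)$, the Galois group of $f$ over $K(\bfT)$, or any property of PAC extensions besides the definition.

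\begin{remark}
We keep one step of the earlier proofs, the fixed field $E$ of Section~\ref{sec:crossing}. It comes from Chebotarev's field crossing argument, cf.\ \cite[Lemma~24.1.1]{FriedJarden} and \cite[Proposition~3.2]{BSPAC}. The idea of matching the stabilizer of a root with that of a constant appears in \cite[Lemma~1.1]{BSDirichlet}. The polynomial $u_i$ is a classical Tschirnhaus transformation; for the invariance of its coefficients under a diagonal Galois action see Hoshi and Miyake \cite[Section~2]{HoshiMiyake}. Lemma~\ref{lem:descent} is a relative of the usual comparison between the Hilbert sets of a field and of a finite separable extension \cite[Section~12.2]{FriedJarden}. We bypass the lifting property and do not reprove it.
\end{remark}

The same argument controls where $\bfa$ lies and which fields the roots generate. As in \cite{JardenRazon}, say that $M$ is PAC over a subset $S$ if the definition above holds with $S^r$ in place of $K^r$.

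\begin{theorem}
\label{thm:subset}
In Theorem~\ref{thm:main} suppose that $M$ is PAC over a subset $S$ of $K$. Let $M_i$ be the fixed field of $\{\sigma\in\gal(M)\mid\eta(\sigma)x_i=x_i\}$. Then for every nonzero $q\in K[\bfT]$ there is $\bfa\in S^r$ with $q(\bfa)\neq0$ such that each $f_i(\bfa,X)$ is irreducible over $K$ and has a root that generates $M_i$ over $M$.
\end{theorem}

\section{Background}
We spell out what the two hypotheses, the solution $\eta$ and the PAC property, provide. Each takes one textbook fact.

\subsection{Field crossing}
\label{sec:crossing}
If $F_1$ and $F_2$ are Galois extensions of a field $k$, then any $\sigma_1\in\gal(F_1/k)$ and $\sigma_2\in\gal(F_2/k)$ that agree on $F_1\cap F_2$ have a common extension to an automorphism of $F_1F_2$.

Identify $\gal(M)$ with $\gal(M_s(\bfT)/M(\bfT))$. By the Galois correspondence, every field between $M(\bfT)$ and $M_s(\bfT)$ is generated over $M(\bfT)$ by elements of $M_s$, so $F\cap M_s(\bfT)=N(\bfT)$. The equation $\alpha\eta=\rho$ says that $\eta(\sigma)$ and $\sigma$ agree on this field. Hence for each $\sigma\in\gal(M)$ there is an automorphism $\hat\sigma$ of $FM_s$ with
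\[
\hat\sigma|_F=\eta(\sigma),\qquad \hat\sigma|_{M_s}=\sigma.
\]
Let $E$ be the subfield of $FM_s$ fixed by all the $\hat\sigma$. Then $E$ is a separable algebraic extension of $M(\bfT)$, and $E\cap M_s=M$.

\subsection{Rational points}
A finitely generated domain over $M$ is the coordinate ring of an absolutely irreducible $M$-variety if its fraction field is regular over $M$, that is, if this field is separably generated over $M$ and $M$ is algebraically closed in it \cite[Sections~2.6 and~10.2]{FriedJarden}.

\begin{lemma}
\label{lem:point}
Let $M/K$ be a PAC extension and let $R$ be a finitely generated $M[\bfT]$-subalgebra of $E$. Then there is an $M$-homomorphism $\phi\colon R\to M$ with $\phi(\bfT)\in K^r$.
\end{lemma}

\begin{proof}
The fraction field of $R$ is finite and separable over $M(\bfT)$. An element of it that is algebraic over $M$ has the same minimal polynomial over $M$ as over $M(\bfT)$, hence lies in $E\cap M_s=M$. So $V=\operatorname{Spec}R$ is absolutely irreducible of dimension $r$, and $\bfT$ defines a dominating separable map $V\to\mathbb{A}^r$. A point of $V(M)$ above $K^r$ is the required homomorphism.
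\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
We begin with the passage from $M$ to $K$, which works for any field extension.

\begin{lemma}
\label{lem:descent}
Let $M/K$ be a field extension, let $P\in K[\bfT,X]$ be irreducible, and let $P=gh$ in $M[\bfT,X]$ with $\deg_Xg\geq1$. Then there is a nonzero $d\in K[\bfT]$ with the following property: if $\bfa\in K^r$, $d(\bfa)\neq0$, and $g(\bfa,X)$ is irreducible over $M$, then $P(\bfa,X)$ is irreducible over $K$.
\end{lemma}

\begin{proof}
Choose a $K$-linear map $\lambda\colon M\to K$ that is nonzero on some coefficient of $h$. Applied to coefficients, it gives a $K[\bfT,X]$-linear map $M[\bfT,X]\to K[\bfT,X]$ that commutes with substituting $\bfa\in K^r$ for $\bfT$. We have $\lambda(h)\neq0$ and $\deg_X\lambda(h)<\deg_XP$. By Gauss' lemma $P$ is irreducible in $K(\bfT)[X]$, so it is prime to $\lambda(h)$ there. Clearing denominators in a B\'ezout relation we get
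\begin{equation}\label{eq:bezout}
AP+B\lambda(h)=d,\qquad A,B\in K[\bfT,X],\quad 0\neq d\in K[\bfT].
\end{equation}
After multiplying through, we may assume that the leading coefficient of $P$ in $X$ divides $d$.

Let $\bfa$ be as in the statement; then $P(\bfa,X)$ is not constant. Suppose $P(\bfa,X)=p_1p_2$ in $K[X]$. The prime element $g(\bfa,X)$ of $M[X]$ divides one of the factors, say $p_1=g(\bfa,X)w$. Cancelling it gives $h(\bfa,X)=wp_2$, hence $\lambda(h)(\bfa,X)=\lambda(w)p_2$. By \eqref{eq:bezout}, $p_2$ divides the nonzero constant $d(\bfa)$, so $p_2$ is constant.
\end{proof}

We now prove the theorem. Let $g_i$ be the irreducible factor of $f_i$ in $M[\bfT,X]$ that vanishes at $x_i$. Denote its degree in $X$ by $n_i\geq 1$ and its leading coefficient by $\ell_i\in M[\bfT]$. The roots of $g_i$ are simple and form the orbit $Hx_i$. Since $\alpha(H_0)=\gal(N/M)$ and $\ker\alpha\leq C$, we have $H=H_0C$. So \eqref{eq:hyp} gives
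\begin{equation}\label{eq:orbit}
Hx_i=H_0Cx_i=H_0(H_0\cap C)x_i=H_0x_i.
\end{equation}

The subgroup $\{\sigma\mid\eta(\sigma)x_i=x_i\}$ of $\gal(M)$ is open. By the primitive element theorem it is the stabilizer of some $c_i\in M_s$. Let $m_i\in M[X]$ be the minimal polynomial of $c_i$. By \eqref{eq:orbit} and the equality of the stabilizers, $\eta(\sigma)x_i\mapsto\sigma c_i$ is a well defined bijection from the roots of $g_i$ onto the roots of $m_i$. In particular $\deg m_i=n_i$. By Lagrange interpolation there is a unique $u_i\in FM_s[X]$ of degree less than $n_i$ such that
\begin{equation}\label{eq:interpolation}
u_i(\eta(\sigma)x_i)=\sigma c_i\qquad\text{for all }\sigma\in\gal(M).
\end{equation}
Let $\tau\in\gal(M)$. Applying $\hat\tau$ to \eqref{eq:interpolation} gives $(\hat\tau u_i)(\eta(\tau\sigma)x_i)=\tau\sigma c_i$ for all $\sigma$, so $\hat\tau u_i=u_i$ by uniqueness. Thus $u_i\in E[X]$. The polynomial $m_i(u_i(X))$ vanishes at all the roots of $g_i$, and these are simple. Therefore
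\begin{equation}\label{eq:tschirnhaus}
m_i(u_i(X))=g_i(\bfT,X)\,v_i(X)\qquad\text{for some }v_i\in E[X].
\end{equation}

Let $0\neq q\in K[\bfT]$. We have to find an irreducible specialization at which $q$ does not vanish. Let $d_i$ be the polynomial that Lemma~\ref{lem:descent} attaches to $f_i$ and its factor $g_i$. Let $R\subseteq E$ be generated over $M[\bfT]$ by the coefficients of all the $u_i$ and $v_i$ and by the inverse of $q\prod_id_i\ell_i$. Take $\phi\colon R\to M$ from Lemma~\ref{lem:point} and put $\bfa=\phi(\bfT)\in K^r$. Since $q$, $d_i$, $\ell_i$ are units of $R$, none of them vanishes at $\bfa$. In particular $g_i(\bfa,X)$ has degree $n_i$. Applying $\phi$ to the coefficients in \eqref{eq:tschirnhaus} gives
\[
m_i(\bar u_i(X))=g_i(\bfa,X)\,\bar v_i(X),\qquad \bar u_i,\bar v_i\in M[X].
\]
If $\xi$ is a root of $g_i(\bfa,X)$, then $\bar u_i(\xi)$ is a root of $m_i$, so
\begin{equation}\label{eq:degree}
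n_i\geq[M(\xi):M]\geq[M(\bar u_i(\xi)):M]=n_i.
\end{equation}
Hence $g_i(\bfa,X)$ is irreducible over $M$. By Lemma~\ref{lem:descent}, $f_i(\bfa,X)$ is irreducible over $K$, for every $i$. \qed

\begin{remark}
The group $C$ enters only through \eqref{eq:orbit}, which is \eqref{eq:hyp} with $C=H$. So the hypothesis of Theorem~\ref{thm:main} says exactly that, for each $i$, the group $H_0$ is transitive on the conjugates of $x_i$ over $M(\bfT)$.
\end{remark}

\section{Applications}
\subsection{Proof of Theorem~\ref{thm:subset}}
If $M$ is PAC over $S$, then the proof of Lemma~\ref{lem:point} gives $\phi(\bfT)\in S^r$, so the point $\bfa$ found in Section~\ref{sec:proof} lies in $S^r$. In the notation of that section, $M_i=M(c_i)$ and $\bar u_i(\xi)=\sigma c_i$ for some $\sigma\in\gal(M)$. By \eqref{eq:degree}, $M(\xi)=M(\sigma c_i)$. So $\sigma^{-1}\xi$ is a root of $f_i(\bfa,X)$ that generates $M_i$ over $M$. \qed

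\subsection{A polynomial that is reducible over $M$}
We write out the two identities in a small case. Let $M/K$ be a PAC extension of characteristic other than $2$. Suppose that $\omega\in M\smallsetminus K$ has $\omega^2\in K$ and that $b\in M$ is not a square in $M$. The polynomial
\[
f=(X^2-T)^2-\omega^2=gh,\qquad g=X^2-T-\omega,\quad h=X^2-T+\omega,
\]
is irreducible over $K$. Here $N=M$ and $H\cong(\mathbb{Z}/2\mathbb{Z})^2$. Put $x=\sqrt{T+\omega}$ and $c=\sqrt b$, and let $\eta(\sigma)$ multiply $x$ by $\sigma(c)/c$ and fix $\sqrt{T-\omega}$. Then $m=X^2-b$ and $u=yX$ with $y=c/x$, and \eqref{eq:tschirnhaus} reads
\[
(yX)^2-b=(X^2-T-\omega)\,y^2.
\]
If we choose $\lambda(1)=0$ and $\lambda(\omega)=1$, then $\lambda(h)=1$, so \eqref{eq:bezout} holds with $d=1$. Thus $f(a,X)$ is irreducible over $K$ whenever $(a,y_0)\in K\times M$ lies on the curve $(T+\omega)Y^2=b$, and the PAC property supplies infinitely many such $a$.

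\end{document}
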